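# A short construction of minimal flows without characteristic measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frisch, Seward and Zucker proved that for every countably infinite group $G$ there is a free $(G\times F_2)$-flow that is $G$-minimal and has no $F_2$-invariant probability measure. We give a short, direct proof, which uses one variant of Urysohn's lemma twice. We also extend the theorem from $F_2$ to every countable non-amenable group.

## 1. Introduction

A *flow* of a countable group is a non-empty compact Hausdorff space on which the group acts by homeomorphisms. It is *minimal* if it has no proper non-empty closed invariant subset, and *free* if no element other than $1$ fixes a point. Measures are Borel probability measures. A measure on a $G$-flow is *characteristic* if it is invariant under every homeomorphism that commutes with $G$. We write $F_2$ for the free group on $a,b$.

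The following theorem answered a question of Frisch and Tamuz [FT].

**Theorem 1** (Frisch–Seward–Zucker [FSZ]). *For every countably infinite group $G$ there is a free $(G\times F_2)$-flow $X$ that is minimal as a $G$-flow and has no $F_2$-invariant measure. In particular, $X$ is a free minimal $G$-flow without a characteristic measure.*

**Previous work.** The proof in [FSZ] is a Baire category argument in a space of subshifts. It has four main ingredients:

- marker sets called UFOs;
- a family of weakenings of strong irreducibility;
- a Hall matching argument, showing that a subshift of paradoxical decompositions is irreducible in this weak sense;
- a density theorem, proved by a case analysis of connected subsets of the Cayley tree.

Suzuki [S2] recently showed that the $F_2$-action can be made amenable. His argument replaces the matching step but relies on the density theorem. I know of no other proof of Theorem 1.

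Minimal flows with prescribed groups of automorphisms were constructed in [CP, GTWZ, Z]. Bernshteyn and Frisch [BF] constructed free flows on which any countably many prescribed infinite subsets of the group act minimally. These statements do not exclude invariant measures.

**What is new.** We prove Theorem 1 without Baire category and without any of the four ingredients above. The difficulty in [FSZ] is to obtain minimality while preserving a paradoxical decomposition. We work in the opposite order, and the two tasks become independent.

1. Build a free, $G$-minimal $(G\times F_2)$-flow $Y$, as a skew product with fibre $SO(3)$.
2. On one orbit in $Y$, build a continuous function satisfying an inequality that is incompatible with invariant measures.
3. Take the closure of the graph of this function and its translates. This automatically preserves freeness and $G$-minimality.

The whole proof is in Sections 2–5. Besides basic topology, it uses only that every flow has a minimal subflow, and the classical fact that $SO(3)$ contains a copy of $F_2$ [TW, Chapter 2].

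Section 6 is not needed for Theorem 1. It shows that $X$ can be a Cantor set, as it is in [FSZ]. It also extends Theorem 1 to all non-amenable groups, and Suzuki's refinement to all exact non-amenable groups.

**Sources of the ideas.** Step 1 uses limits of coboundaries, a method of Anosov–Katok [AK] and Glasner–Weiss [GW]; see [AW, S1] for versions with other acting groups. Step 2 is a weak, real-valued relative of the Baire measurable paradoxes of Dougherty–Foreman [DF] and Marks–Unger [MU]. Allowing real values lets us replace their combinatorics by convex interpolation, which also appears in [S2]. Step 3 is the standard construction of an almost one-to-one extension.

## 2. Slowly varying Urysohn functions

Every countable group $\Lambda$ has a length function with $|1|=0$, $|g^{-1}|=|g|$ and $|gh|\le |g|+|h|$ whose balls $B_R=\{g:|g|\le R\}$ are finite. To get one, list a set of generators, give the $n$-th generator weight $n$, and take the weighted word length. On $F_2$ we use the usual word length.

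**Lemma 2.** *Let $Z$ be a metrizable $\Lambda$-flow, $z\in Z$ and $R>0$. Let $C\subseteq Z$ be a closed set disjoint from $B_Rz$. Then there is a continuous $\chi\colon Z\to[0,1]$ that equals $1$ on a neighbourhood of $z$, vanishes on $C$, and satisfies*
$$|\chi(gw)-\chi(w)|\le |g|/R\qquad(g\in\Lambda,\ w\in Z).$$

*Proof.* The point $z$ lies outside the closed set $B_RC$. Choose a continuous $u\colon Z\to[0,1]$ equal to $1$ near $z$ and to $0$ on $B_RC$, and put
$$\chi(w)=\sup_{h\in\Lambda}\big(u(hw)-|h|/R\big).$$
Then $u\le\chi\le1$. The terms with $|h|>R$ are negative, so the supremum is a maximum over $B_R$. Hence $\chi$ is continuous and vanishes on $C$. Finally, $\chi(gw)=\sup_h\big(u(hw)-|hg^{-1}|/R\big)$, and $|hg^{-1}|$ differs from $|h|$ by at most $|g|$. ∎

## 3. A free $G$-minimal flow

**Proposition 3.** *For every countably infinite group $G$ there is a free metrizable $(G\times F_2)$-flow $Y$ that is minimal as a $G$-flow.*

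*Proof.* **The base.** Let $G$ act on $\{0,1,2\}^G$ by $(gx)(h)=x(hg)$. For $s\ne1$, let
$$M_s=\{x\in\{0,1,2\}^G: x(sh)\ne x(h)\text{ for all }h\in G\}.$$
This closed invariant set is non-empty, because a graph of degree at most $2$ is $3$-colourable. The element $s$ fixes none of its points. So any minimal subflow $M$ of $\prod_{s\neq1}M_s$ is a free minimal metrizable $G$-flow. Being infinite and minimal, $M$ has no isolated points.

Fix $m_0\in M$. Each neighbourhood of $m_0$ contains infinitely many points of $Gm_0$. So for $n\ge1$ we can choose $m_n=g_nm_0$ with
$$m_n\to m_0\qquad\text{and}\qquad m_n\notin B_{2^n}\{m_0,\dots,m_{n-1}\}.$$
Then, for $n\ge1$, the set $B_{2^n}m_n$ is disjoint from the closed set $\{m_j:j\ge0,\ j\ne n\}$. Lemma 2 gives continuous functions $\chi_n\colon M\to[0,1]$ with
$$\chi_n(m_n)=1,\qquad \chi_n(m_j)=0\ \ (j\neq n),\qquad |\chi_n(gm)-\chi_n(m)|\le2^{-n}|g|.$$

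**The cocycle.** Let $K=SO(3)$, with the bi-invariant metric given by the operator norm. Choose $k_1,k_2,\ldots\in K$ so that every element of $K$ is the limit of a subsequence. Each $k_n$ is a rotation through an angle $\theta_n\in[0,\pi]$. For $t\in\mathbb R$, let $k_n^t$ be the rotation through $t\theta_n$ about the same oriented axis, so that $\|k_n^t-1\|\le\pi|t|$. Put $\Phi_0=1$ and
$$\Phi_n(m)=k_1^{\chi_1(m)}\cdots k_n^{\chi_n(m)},\qquad c_n(g,m)=\Phi_n(gm)\,\Phi_n(m)^{-1}.$$
Since
$$c_n(g,m)=\Phi_{n-1}(gm)\;k_n^{\chi_n(gm)-\chi_n(m)}\;\Phi_{n-1}(m)^{-1},$$
we have $\|c_n(g,m)-c_{n-1}(g,m)\|\le\pi2^{-n}|g|$. So for each $g$, the maps $c_n(g,\cdot)$ converge uniformly to a continuous map $c(g,\cdot)\colon M\to K$. The identity $c(gg',m)=c(g,g'm)\,c(g',m)$ holds because it holds for each $c_n$. For $N\ge n\geq 1$ we have $\Phi_N(m_0)=1$ and $\Phi_N(m_n)=k_n$, so
$$c(g_n,m_0)=k_n.\tag{1}$$

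**The flow.** Regard $F_2$ as a subgroup of $K$, and let $G\times F_2$ act on $Y=M\times K$ by
$$(g,h)(m,k)=\big(gm,\ c(g,m)\,k\,h^{-1}\big).$$
If $(g,h)$ fixes $(m,k)$, then $g=1$ because $M$ is free, and then $kh^{-1}=k$ gives $h=1$. So $Y$ is free.

Let $Y'\subseteq Y$ be non-empty, closed and $G$-invariant. It projects onto $M$, so it contains some point $(m_0,k)$. By (1), it contains $g_n(m_0,k)=(m_n,k_nk)$ for every $n$. Taking limits, it contains $\{m_0\}\times K$. It therefore contains the dense set $Gm_0\times K$, and $Y'=Y$. ∎

## 4. A paradoxical function on a countable set

For a real function $v$ on a set with an $F_2$-action, define
$$Lv(y)=v(ay)+v(a^{-1}y)-v(by)-v(b^{-1}y).$$
If $v$ is a continuous function on a flow with an $F_2$-invariant measure $\mu$, then $\int Lv\,d\mu=0$.

On $F_2$ itself, let $p$ be the indicator function of the set of reduced words that begin with $a^{\pm1}$. Then
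$$Lp\ge1.\tag{2}$$
Indeed, if $h$ begins with $a^{\pm1}$, then so does at least one of $ah,a^{-1}h$, and neither of $bh,b^{-1}h$ does. Otherwise both of $ah,a^{-1}h$ begin with $a^{\pm1}$, and at most one of $bh,b^{-1}h$ does.

**Proposition 4.** *Let $Y$ be a free metrizable $F_2$-flow. Let $Q=\{y_1,y_2,\dots\}\subseteq Y$ be a countable invariant set, with the subspace topology. Then there is a continuous $f\colon Q\to[0,1]$ with $Lf\ge\frac14$.*

*Proof.* We place a copy of $p$ around each $y_n$ and blend the copies, giving priority to the earlier ones.

Let $R_n=2^{n+4}$. By freeness and the Tietze extension theorem, there is a continuous $p_n\colon Y\to[0,1]$ with $p_n(hy_n)=p(h)$ for $|h|\le R_n+1$. By (2), the closed set $\{Lp_n\le\frac12\}$ is disjoint from $B_{R_n}y_n$. So Lemma 2 gives a continuous $\psi_n\colon Y\to[0,1]$, equal to $1$ near $y_n$, such that
$$\psi_n\cdot Lp_n\ge\tfrac12\psi_n\qquad\text{and}\qquad|\psi_n(sy)-\psi_n(y)|\le1/R_n\quad(s=a^{\pm1},b^{\pm1}).$$

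For a continuous $v\colon Y\to[0,1]$, define another such function by
$$T_nv=\psi_np_n+(1-\psi_n)v.$$
In each of the four terms of $L(T_nv)(y)$, replacing $\psi_n(sy)$ by $\psi_n(y)$ changes the value by at most $1/R_n$. Hence
$$L(T_nv)\ \ge\ \psi_n\,Lp_n+(1-\psi_n)\,Lv-\frac4{R_n}\ \ge\ \tfrac12\psi_n+(1-\psi_n)\,Lv-2^{-n-2}.\tag{3}$$

Put $f_N=T_1T_2\cdots T_N\,0$, and let $N\ge n$. On the neighbourhood of $y_n$ where $\psi_n=1$, the function $T_nv$ does not depend on $v$. Since each $T_j$ acts pointwise, $f_N=f_n$ on this neighbourhood. Thus $f=\lim_Nf_N$ exists on $Q$ and is continuous there.

Since $\psi_n(y_n)=1$, inequality (3) gives
$$L(T_n\cdots T_N\,0)(y_n)\ge\tfrac12-2^{-n-2}.$$
It also shows that if $Lv(y_n)\ge t$ for some $t\le\frac12$, then $L(T_jv)(y_n)\ge t-2^{-j-2}$. Applying this for $j=n-1,\dots,1$ gives
$$Lf_N(y_n)\ \ge\ \frac12-\sum_{j=1}^n2^{-j-2}\ >\ \frac14.$$
As $Q$ is invariant, we may let $N\to\infty$ to obtain $Lf(y_n)\ge\frac14$. ∎

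## 5. Proof of Theorem 1

Let $\Gamma=G\times F_2$. Take $Y$ from Proposition 3, let $Q\subseteq Y$ be any $\Gamma$-orbit, and take $f\colon Q\to[0,1]$ from Proposition 4. Let $\Gamma$ act on $[0,1]^\Gamma$ by $(\delta\xi)(\gamma)=\xi(\gamma\delta)$. The map
$$\iota\colon Q\to Y\times[0,1]^\Gamma,\qquad\iota(q)=\big(q,\ (f(\gamma q))_{\gamma\in\Gamma}\big)$$
is continuous and equivariant. So $X=\overline{\iota(Q)}$ is a metrizable $\Gamma$-flow.

*$X$ is free,* because it maps equivariantly to the free flow $Y$.

*$X$ is $G$-minimal.* For $q\in Q$, the only point of $X$ with first coordinate $q$ is $\iota(q)$. Indeed, such a point is a limit of points $\iota(q_i)$ with $q_i\to q$, and $\iota$ is continuous. A non-empty closed $G$-invariant subset of $X$ projects onto $Y$, since $Y$ is $G$-minimal. It therefore contains $\iota(Q)$, and so equals $X$.

*$X$ has no $F_2$-invariant measure.* The continuous function $\bar f(y,\xi)=\xi(1)$ satisfies $\bar f\circ\iota=f$. So $L\bar f\ge\frac14$ on $\iota(Q)$, and hence on $X$. An invariant measure $\mu$ would give $0=\int L\bar f\,d\mu\ge\frac14$.

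Finally, $F_2$ commutes with $G$, so a characteristic measure for the $G$-flow $X$ would be $F_2$-invariant. ∎

## 6. Complements

### The flow can be a Cantor set

Choose a countable base $(V_i)_{i\in\mathbb N}$ of $X$ consisting of open balls whose boundaries miss the countable set $\iota(Q)$. Then $e(x)=(1_{V_i}(x))_i$ defines a continuous map $e\colon\iota(Q)\to2^{\mathbb N}$.

Repeat the construction of Section 5 with $(X,\iota(Q),e)$ in place of $(Y,Q,f)$. This gives a free $G$-minimal flow $X'\subseteq X\times(2^{\mathbb N})^\Gamma$. It maps equivariantly to $X$, so it has no $F_2$-invariant measure. For $(x,\xi)\in X'$ we have
$$x\in V_i\ \Longrightarrow\ \xi(1)_i=1\ \Longrightarrow\ x\in\overline{V_i},$$
so $\xi$ determines $x$. Thus $X'$ is isomorphic to a subflow of $(2^{\mathbb N})^\Gamma$. Being infinite and minimal, it is a Cantor set.

### Other non-amenable groups

An $H$-flow $X$ is *amenable* if for all finite $S\subseteq H$ and $\varepsilon>0$ there are a finite $E\subseteq H$ and a continuous map $v\colon X\to\operatorname{Prob}(E)\subseteq\ell^1(H)$ with
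$$\|v(sx)-s\,v(x)\|_1\le\varepsilon\qquad(s\in S,\ x\in X).$$
A countable group is *exact* if and only if it has an amenable flow [BO, §5.1].

**Theorem 5.** *Let $G$ be a countably infinite group and $H$ a countable non-amenable group. There is a free $(G\times H)$-flow on the Cantor set that is $G$-minimal and has no $H$-invariant measure. If $H$ is exact, the flow can also be chosen amenable as an $H$-flow.*

For this extension only, we replace Proposition 3 by the following result of [BF]. For every infinite subset $A$ of a countable group $\Gamma$, there is a free subflow $Y\subseteq2^\Gamma$ such that $Ay$ is dense in $Y$ for every $y\in Y$.

*Proof.* Take such a $Y$ for $\Gamma=G\times H$ and $A=G$, and let $Q$ be a $\Gamma$-orbit in $Y$.

Let $S\subseteq H$ be finite, $D\subseteq\mathbb R^d$ compact and convex, and $\ell\colon D^S\to\mathbb R$ concave and Lipschitz. For $D$-valued functions $v$, redefine
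$$Lv(y)=\ell\big((v(sy))_{s\in S}\big).$$
Suppose that some $p\colon H\to D$ has $Lp\ge1$. Then the proof of Proposition 4 gives a continuous $f\colon Q\to D$ with $Lf\ge\frac14$, after three adjustments.

- Choose $p_n\colon Y\to D$ with $p_n(hy_n)=p(h)$ for $h\in SB_{R_n}$. This is possible because $D$ is a retract of $\mathbb R^d$.
- Since $\ell$ is concave and Lipschitz, the first inequality in (3) holds with $4$ replaced by a constant $\kappa>0$ independent of $n$ and $R_n$. Take $R_n=2^{n+2}\kappa$.
- In the definition of $f_N$, replace $0$ by any constant in $D$.

Since $H$ is non-amenable, there are $s_1,\dots,s_d\in H$ and a bounded $p=(p^1,\dots,p^d)\colon H\to\mathbb R^d$ with
$$\sum_i\big(p^i(s_ih)-p^i(h)\big)\ge1\qquad(h\in H).$$
This is Dixmier's criterion. If it failed, the subspace of $\ell^\infty(H,\mathbb R)$ formed by all such sums would be at distance $1$ from the constant $1$, and Hahn–Banach would give an invariant mean. Take $D$ to be a cube containing $p(H)$, and $Lv(y)=\sum_i(v^i(s_iy)-v^i(y))$. Section 5, applied to the resulting $f$, gives a free $G$-minimal flow $X$ with no $H$-invariant measure.

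Now suppose that $H$ is exact. Given a finite $S\ni1$ and $\varepsilon>0$, an orbit in an amenable $H$-flow gives a finite set $E$ and a map $p\colon H\to\operatorname{Prob}(E)$ with $Lp\ge1$, where
$$Lv(y)=2-\varepsilon^{-1}\max_{s\in S}\|v(sy)-s\,v(y)\|_1.$$
We obtain a continuous $f\colon Q\to\operatorname{Prob}(E)$ with $\|f(sq)-s\,f(q)\|_1\le2\varepsilon$ for $s\in S$ and $q\in Q$.

Do this along a sequence with $S\uparrow H$ and $\varepsilon\to0$. Apply Section 5 to the product of all these maps and the map from the previous paragraph. Each of them extends continuously to $X$, so $X$ is also amenable as an $H$-flow.

In both cases, passing to the Cantor extension $X'$ preserves all the stated properties. ∎

**Remark.** The construction of Sections 4 and 5, applied to a free $F_2$-odometer, gives a minimal almost one-to-one extension with no invariant measure. This contradicts Theorem 3 of the preprint version [CG] cited below. The proof of Theorem 14 there infers that an extension is minimal from the existence of a one-point fibre, which gives only a unique minimal subflow. In Section 5, the points that are alone in their fibres are dense in $X$ by construction.
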